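\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Multiplicity of the lowest eigenvalue]{Multiplicity of the lowest eigenvalue of clamped plates, elastic bodies and the Stokes operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract}: We consider the Dirichlet eigenvalue problems for a vibrating plate, a buckling plate, the Stokes system in dimensions two and three, and the three-dimensional Lam\'e system. For each of them we prove that the lowest eigenvalue can have any finite multiplicity in a domain which is diffeomorphic to a ball and has real-analytic boundary. In particular, the multiplicity bounds known for plane membranes have no analogue for plates or for the plane Stokes operator.
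}

\section{Introduction}

We study the multiplicity of the lowest eigenvalue in the basic Dirichlet problems of continuum mechanics. Our domains consist of many copies of one cell, attached to a common hub through apertures of radius $h>0$. For $h=0$ the lowest eigenvalue is highly degenerate. The question is how much of this degeneracy can survive when the apertures are opened.

For the Dirichlet Laplacian none of it survives, since the lowest eigenvalue of a connected domain is simple. In the plane, the multiplicity of the $k$th eigenvalue is bounded in terms of $k$ alone, see \cite{Ch}, \cite{HMN}, and \cite{CLZ2} for the sharp bound. Unbounded multiplicity requires $k\ge2$ and dimension at least three, see \cite{CdV1}, \cite{CLZ1}.

These bounds rest on the maximum principle and on Courant's nodal theorem, which are not available for plates and systems. The ground state of a clamped plate may change sign \cite{KKM}, \cite{GGS}. The lowest eigenvalue can be multiple in a ring \cite{CDS}, \cite{BP}, and for the Lam\'e system in a disc \cite{HLP}. On the other hand, the Stokes spectrum of a generic domain is simple \cite{OZ}, \cite{CKL}. In all connected examples known to us the multiplicity is small, and it comes from a symmetry or from the crossing of two branches. This leaves open whether the multiplicity of the lowest eigenvalue is bounded, at least for Jordan domains. We have found neither a bound nor a counterexample in the literature.

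Our aim is to settle this question. Theorem \ref{main} contains the following statement.

\smallskip
{\it For every $m$ there is a simply connected plane domain with real-analytic boundary in which the lowest eigenvalue of the clamped plate has multiplicity exactly $m$. The same holds for the buckling problem and for the Stokes operator. It also holds, in a domain of $\R^3$ diffeomorphic to a ball, for the Stokes operator and for a clamped body made of any given isotropic elastic material.}
\smallskip

We can also prescribe the first $m$ eigenvalues exactly, with any pattern of multiplicities, provided that their ratios are close to one. The plane Lam\'e system is not treated.

The starting point is the idea of Bakharev and Taskinen \cite{BT}. When cells are coupled through small junctions, a multiple limit eigenvalue splits according to a finite matrix. This matrix is built from the data of the cell eigenfunctions at the junction points, and it is justified by constructing near eigenvectors. In \cite{BT} it locates the bands of a periodic waveguide. Here we design it so that its lowest eigenvalue is multiple.

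We choose the cell so that its ground state is odd. The usual leading term then vanishes, and the cells interact as dipoles. If the apertures lie at points $\xi_i$ of a line, the interaction matrix is, up to a positive factor and a small error,
\begin{equation}\label{model}
\diag(d_1,\dots,d_N)+K,\qquad K_{ij}=|\xi_i-\xi_j|^{-s}\ \ (i\ne j),\quad K_{ii}=0,
\end{equation}
with $s=n+2$ in dimension $n$. The diagonal is free, because each cell can be rescaled. The entries of $K$ have the sign opposite to the one required by the Perron--Frobenius theorem. We show that \eqref{model} can be positive semidefinite with a stable kernel of any dimension.

The passage from a stable matrix multiplicity to an exact multiplicity for a differential operator is due to Colin de Verdi\`ere \cite{CdV1}, \cite{CdV2}. He also showed that couplings of the wrong sign give large multiplicities on planar graphs \cite{CdV3}. Those graphs have many cycles, so copying them would produce domains with many holes. Our cells form a tree, and this is why a different matrix construction is needed.

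Section \ref{s2} contains the formulation of the problems and the geometry. The asymptotic analysis is carried out in Section \ref{s3}, and the main theorem is stated and proved in Section \ref{s4}. Two existence statements, for the matrices and for the cells, are proved in the appendix, Section \ref{s5}.

\section{Problem formulation, geometry and limit problem}\label{s2}

\subsection{The spectral problems.}
Let $\Omega\subset\R^n$ be bounded and open, and let $(\cdot,\cdot)$ be the real $L^2$ product. We look for $0\ne u\in H(\Omega)$ with $a(u,v)=\lambda b(u,v)$ for all $v\in H(\Omega)$, in four cases.
\begin{itemize}
\item[(I)] Vibrating plate: $n=2$, $H=H^2_0$, $a=(\Delta u,\Delta v)$, $b=(u,v)$.
\item[(II)] Buckling plate: $n=2$, $H=H^2_0$, $a=(\Delta u,\Delta v)$, $b=(\nabla u,\nabla v)$.
\item[(III)] Lam\'e system: $n=3$, $H=(H^1_0)^3$, $a=(\nabla u,\nabla v)+\gamma(\dv u,\dv v)$, $b=(u,v)$. Here $\gamma>0$ is fixed; it equals $(1-2\nu)^{-1}$ for the Poisson ratio $\nu$.
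\item[(IV)] Stokes system: $n=3$, $H$ is the $H^1$-closure of the solenoidal test fields, $a=(\nabla u,\nabla v)$, $b=(u,v)$.
\end{itemize}
In a smooth simply connected plane domain the stream function identifies the Stokes problem with (II), so that case is included.

The eigenvalues, counted with multiplicity, are $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$. They satisfy $\lambda_k(t\Omega)=t^{-\kappa}\lambda_k(\Omega)$, where $\kappa=4$ in case (I) and $\kappa=2$ otherwise. Elements of $H(\Omega)$ are extended by zero. We write $\|u\|^2=a(u,u)$ and $a_\lambda=a-\lambda b$, and we normalize eigenfunctions by $b(u,u)=1$. The differential operator of $a_\lambda$ is $L_\lambda$. In case (IV), $L_\lambda w=f$ means $-\Delta w-\lambda w+\nabla\mathfrak p=f$ with a pressure $\mathfrak p$.

We shall use three standard facts.

(S1) Let the sets $\Omega_j$ be uniformly bounded. Suppose that every element of $H(\Omega)$ is a limit of elements of $H(\Omega_j)$, and that all weak limit points of sequences $u_j\in H(\Omega_j)$ lie in $H(\Omega)$. Then the eigenvalues and spectral projections converge. This applies in three situations:
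\begin{itemize}
\item the sets $\Omega_j\subset\Omega$ eventually contain each compact subset of $\Omega$;
\item $\Omega$ is smooth, $\Omega_j\supset\Omega$ and $|\Omega_j\setminus\Omega|\to0$;
\item apertures between disjoint Lipschitz domains shrink to points (the limits then have zero traces on each domain).
\end{itemize}

(S2) A diffeomorphism $\Phi$ identifies $H(\Phi(\Omega))$ with $H(\Omega)$, by composition or, in case (IV), by the Piola transform. The transported forms depend continuously on $\Phi\in C^2$.

(S3) The usual local elliptic estimates hold up to smooth pieces of the boundary \cite{ADN}, \cite{Ga}. Hence, for $\lambda<\lambda_1$, the kernel of $G_\lambda=L_\lambda^{-1}$ is smooth off the diagonal up to such pieces. There it depends continuously, with all derivatives, on $\lambda$ and on smooth deformations of the domain. Eigenfunctions are analytic in the interior. For $n=2$ they are analytic up to flat pieces of the boundary \cite{MN}.

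\subsection{Apertures and the Green formula.}
We write $x=(y,z)\in\R^{n-1}\times\R$ and $\theta_h=\{|y|<h,\ z=0\}$. Suppose that near the origin $\Omega$ consists of the two half-spaces $\pm z>0$ and the aperture $\theta_h$. Let $D$ be the part of $\Omega$ on the upper side of the aperture. Let $w\in H(D)$ solve $L_\lambda w=f$ in $D$, where $f\in L^2(D)$ vanishes near the origin. Integration by parts against test functions gives
\begin{equation}\label{green}
a_\lambda(w,v)=(f,v)-[w,v],\qquad v\in H(\Omega),
\end{equation}
where
\[
[w,v]=\int_{\theta_h}(\partial_z^2w\,\partial_zv-\partial_z^3w\;v)\,dy\ \ (n=2),\qquad
[w,v]=\int_{\theta_h}T(w)\cdot v\,dy\ \ (n=3).
\]
Here $T(w)=\partial_zw+\gamma(\dv w)e_3$ in case (III), and $T(w)=\partial_zw-\mathfrak p e_3$ in case (IV). In our domains each aperture closes off a cell, so solenoidal fields have zero flux through it. We may therefore take $\mathfrak p(0)=0$. On the lower side the bracket in \eqref{green} changes sign. For several apertures the brackets are summed.

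The traces of $v\in H(\Omega)$, and for $n=2$ also those of $\nabla v$, vanish on $\theta_{2h}\setminus\theta_h$. Scaling and the Poincar\'e and trace inequalities yield
\begin{equation}\label{trace}
\int_{\theta_h}|\partial_zv|\,dy\le Ch\|v\|,\qquad \int_{\theta_h}|v|\,dy\le Ch^2\|v\|\qquad(n=2),
\end{equation}
and $\int_{\theta_h}|v|\,dy\le Ch^{3/2}\|v\|$ for $n=3$. Let $|w|_*$ be the $C^4$ norm of $w$ in a fixed small half-ball centred at the origin. In all cases
\begin{equation}\label{small}
|[w,v]|\le Ch\,|w|_*\|v\|.
\end{equation}

We call a function or a field \emph{odd} if it changes sign under the reflection in every hyperplane containing the $z$-axis. For $n=2$ this means odd in $y$. For $n=3$ the odd fields are those of the form $v_\varphi(r,z)e_\varphi$ in cylindrical coordinates. They are solenoidal, and $L_\lambda$ acts on them as $-\Delta-\lambda$, with zero pressure. Finally we set
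\[
\ell w=\partial_y\partial_z^2w(0)\ \ (n=2),\qquad
\ell w=\tfrac12\partial_z(\partial_1w_2-\partial_2w_1)(0)\ \ (n=3).
\]

\subsection{The hub and the interaction matrix.}
Let $\partial D$ be flat near a point $P$, and let $\ell_P$ be the functional $\ell$ in local coordinates at $P$. For $\lambda<\lambda_1(D)$ the \emph{dipole field} $g_P$ is defined by
\begin{equation}\label{dipole}
(g_P,f)=\ell_P(G_\lambda f)\quad\text{for all $f\in L^2(D)$ vanishing near $P$.}
\end{equation}
Thus $g_P$ is a derivative of the Green function, and $\ell_{P'}g_P$ is symmetric in $P\neq P'$.

\begin{lemma}\label{kernel}
Let $D=(-1,1)^{n-1}\times(0,1)$ and $\lambda=0$. For distinct points $P,P'$ of the bottom face near the origin,
\[
-\ell_{P'}g_P=c_n|P-P'|^{-n-2}+O(1),\qquad c_2=\frac{12}{\pi},\quad c_3=\frac9{8\pi}.
\]
\end{lemma}

\begin{proof}
Put the origin at $P$. Let $\phi$ be a smooth, odd, compactly supported function of $y$ (a tangential field if $n=3$). Normalize it by $\int y\phi=1$, respectively $\int(y_1\phi_2-y_2\phi_1)=1$, and let $\phi_\tau=\tau^{-n}\phi(\cdot/\tau)$. With $E$ the Poisson integral of the half-space, put $v_\tau=zE\phi_\tau$ for $n=2$ and $v_\tau=E\phi_\tau$ for $n=3$. Then $L_0v_\tau=0$. As $\tau\to0$ we have $[w,v_\tau]\to\ell w$, and away from the origin $v_\tau$ converges to
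\[
g_+=\frac{2yz^2}{\pi|x|^4}\ \ (n=2),\qquad g_+=\frac{3z}{4\pi|x|^5}(-y_2,y_1,0)\ \ (n=3).
\]
Let $\chi$ be a fixed radial cut-off function equal to $1$ near $P$. The function $V_\tau=\chi v_\tau-G_0[L_0,\chi]v_\tau$ solves $L_0V_\tau=0$ in $D$, so the Green formula gives $(f,V_\tau)=[G_0f,v_\tau]$. In the limit,
\[
g_P=\chi g_+-G_0[L_0,\chi]g_+ .
\]
The last term is smooth near $P$, uniformly in $P$. Differentiating $g_+$ gives the stated singular term.
\end{proof}

A $C^1$ family of symmetric matrices $\mathcal H(\tau)$ is called \emph{regular of order $m$} at $\tau_0$ if the following two conditions hold:
\begin{itemize}
\item $\mathcal H(\tau_0)\ge0$, and its kernel $V$ has dimension $m$;
\item every quadratic form on $V$ is the restriction to $V$ of a directional derivative of $\mathcal H$ at $\tau_0$.
\end{itemize}
This is the transversality condition of \cite{CdV2}. It is invariant under congruences, also $\tau$-dependent ones.

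For $\mathcal H$ near $\mathcal H(\tau_0)$, project an orthonormal basis of $V$ onto the spectral subspace of the $m$ lowest eigenvalues of $\mathcal H$ and orthonormalize it. Let $\Theta(\mathcal H)$ be the $m\times m$ matrix of $\mathcal H$ in this basis. The map $\Theta$ is smooth and vanishes at $\mathcal H(\tau_0)$, and its differential there is the restriction to $V$. By the implicit function theorem, every family which is $C^1$-close to a regular one is regular of the same order at a nearby point.

\begin{proposition}\label{matrix}
For all $m\ge1$ and $s>0$ there are distinct real numbers $\xi_1,\dots,\xi_N$ such that the family $d\mapsto\diag(d)+K$ of \eqref{model} is regular of order $m$ at some point.
\end{proposition}

The proof is in Section \ref{s51}. We fix $m$ and such points for $s=n+2$. Given a small $\rho>0$, choose a smooth convex function $\omega$ which is affine near each $\rho\xi_i$, with different slopes at different points. The \emph{hub} is
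\[
D=\{y\in(-1,1)^{n-1},\ \ \vartheta\omega(y_1)<z<1+\vartheta\omega(y_1)\},\qquad\vartheta\ge0 .
\]
Let $P_i$ be the point of its bottom with $y_1=\rho\xi_i$, and $y_2=0$ if $n=3$. At $P_i$ we use Cartesian coordinates, obtained by a translation and a small rotation, in which $D$ is locally $\{z>0\}$. Write $\ell_i$, $g_i$ for $\ell_{P_i}$, $g_{P_i}$, and define the symmetric matrix
\[
M_{ij}(\lambda)=-\ell_jg_i\ \ (i\ne j),\qquad M_{ii}(\lambda)=0 .
\]
For $\vartheta=0$, Lemma \ref{kernel} shows that $c_n^{-1}\rho^sM(0)\to K$ as $\rho\to0$. By (S3) we can fix first $\rho$, and then $\vartheta>0$ and $\Lambda_0\in(0,\lambda_1(D))$, with the following property.
\begin{equation}\label{reg}
\text{For every $\lambda\in[0,\Lambda_0]$, the family $\diag(d)+M(\lambda)$ is regular of order $m$ at some point.}
\end{equation}

\subsection{The cells and the limit problem.}
The bottom of $D$ is bent only to make room for the cells. Since $\omega$ is convex, $D$ lies above each tangent plane of its bottom, and the outer normals at the points $P_i$ diverge. For a small $\eta>0$, the truncated cones
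\[
\mathcal C=\{z\le0,\ |y|\le\eta(1+|z|)\},
\]
taken in the local coordinates at the points $P_i$, are therefore pairwise disjoint. Each meets $\overline D$ only within the flat piece around its own point $P_i$.

\begin{proposition}\label{cell}
For all $\eta,\Lambda_0>0$ there is a smooth domain $\varpi\subset\mathcal C\cap\{z<0\}$, with closure diffeomorphic to a closed ball, which has the following properties.
\begin{itemize}
\item It is symmetric with respect to all hyperplanes containing the $z$-axis, and it coincides with $\{z<0\}$ near the origin.
\item The eigenvalue $\Lambda=\lambda_1(\varpi)$ is simple and smaller than $\Lambda_0$.
\item The corresponding eigenfunction $u$ is odd. If $n=2$, then $\ell u\ne0$.
\end{itemize}
\end{proposition}

This is proved in Sections \ref{s52} and \ref{s53}. We fix such a cell and write $M=M(\Lambda)$. For $t=(t_1,\dots,t_N)$ near $(1,\dots,1)$, let $\Omega(h,t)$ be the union of $D$ and of the sets $t_i(\varpi\cup\theta_h)$, placed at the points $P_i$.

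These domains are related by diffeomorphisms: $\Omega(h,t)=\Phi_t(\Omega(h,1))$. To define $\Phi_t$, cut off the vector field $x-P_i$ outside a small neighbourhood of the $i$th closed cell, and take its flow for the time $\log t_i$. The field is tangent to the bottom of $D$, so the flow preserves $D$.

The limit problem, $h=0$ and $t=1$, has the lowest eigenvalue $\Lambda$ with multiplicity $N$. Its eigenfunctions are the copies $u_1,\dots,u_N$ of $u$. By (S1) and (S2), as $h\to0$ and $t\to1$,
\begin{equation}\label{gap}
\lambda_k(\Omega(h,t))\to\Lambda\ \ (k\le N),\qquad \lambda_{N+1}(\Omega(h,t))\ge\Lambda+c
\end{equation}
with some $c>0$.

\section{Asymptotic procedure}\label{s3}

\subsection{First step: a single cell.}
We begin with an elementary perturbation estimate. The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

\begin{lemma}\label{window}
Let the closed spaces $H_h\supset H_0$ converge to $H_0$ as in {\rm(S1)}. Suppose that the lowest eigenvalue $\Lambda$ in $H_0$ is simple, with eigenfunction $u$. Let $\delta_h$ be the norm of the functional $a_\Lambda(u,\cdot)$ on $H_h$. For small $h$ the lowest eigenvalue $\Lambda_h$ in $H_h$ is simple, and its eigenfunction $U_h$, with a suitable sign, satisfies
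\[
\|U_h-u\|\le C\delta_h,\qquad \Lambda-\Lambda_h\asymp\delta_h^2,\qquad -a_\Lambda(u,U_h)\asymp\delta_h^2 .
\]
\end{lemma}

\begin{proof}
Write $u=\alpha U_h+w$ with $b(U_h,w)=0$. By (S1), $\alpha\to1$, $w\to0$ and $a_\Lambda(w,w)\asymp\|w\|^2$. The identity $a_\Lambda(u,u)=0$ gives $\alpha^2(\Lambda-\Lambda_h)=a_\Lambda(w,w)$. Moreover,
\[
a_\Lambda(u,v)=\alpha(\Lambda_h-\Lambda)b(U_h,v)+a_\Lambda(w,v),\qquad v\in H_h .
\]
Taking $v=w$ gives $\|w\|\le C\delta_h$, and a general $v$ gives $\delta_h\le C\|w\|$. Taking $v=U_h$ gives the last claim. The first one follows from $1-\alpha^2=b(w,w)$.
\end{proof}

Fix an upper half-ball $B$, centred at the origin, so small that the copies of $2B$ at the points $P_i$ are disjoint and lie in $D$. Then $\lambda_1(B)>\Lambda$. Consider the symmetric domain
\[
\varpi^h=\varpi\cup\theta_h\cup B .
\]
Its lowest eigenvalue $\Lambda_h$ is simple for small $h$ and tends to $\Lambda$. The eigenfunction $U_h$ tends to $u$, and therefore it is odd. Its \emph{dipole moment} is
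\[
p_h=\int_{\theta_h}y\,\partial_zU_h\,dy\ \ (n=2),\qquad
p_h=\int_{\theta_h}|y|\,(U_h)_\varphi\,dy\ \ (n=3).
\]

\begin{lemma}\label{moment}
We have $p_h\ne0$ for small $h$, and $p_h\to0$. For $w$ as in \eqref{green},
\begin{equation}\label{pair}
[w,U_h]=p_h\big(\ell w+O(h)|w|_*\big).
\end{equation}
Moreover, $U_h/p_h$ converges, with all derivatives, on each closed upper half-annulus centred at the origin whose outer radius is smaller than that of $B$.
\end{lemma}

\begin{proof}
The trace inequalities give $p_h\to0$.

Let $n=2$. By \eqref{green}, $a_\Lambda(u,v)=[u,v]$. The functions $\partial_z^2u(y,0)$ and $\partial_z^3u(y,0)$ are odd, so \eqref{trace} gives $\delta_h\le Ch^2$. For the converse, test with $v=z\psi(x/h)$, where $\psi$ is a test function in the unit disc with $\int y\psi(y,0)\,dy\ne0$. The norm $\|v\|$ is independent of $h$, and $\ell u\neq0$. Hence $\delta_h\asymp h^2$.

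On $\theta_h$ the traces of $U_h$ are those of $U_h-u$. Lemma \ref{window} and \eqref{trace} thus give
\[
\int_{\theta_h}|\partial_zU_h|\,dy\le Ch^3,\qquad\int_{\theta_h}|U_h|\,dy\le Ch^4 .
\]
Both traces are odd, so Taylor's formula yields $[w,U_h]=p_h\ell w+O(h^5)|w|_*$. This also applies to $w=u$, for which $|[u,U_h]|\asymp h^4$ by Lemma \ref{window}. Consequently $|p_h|\asymp h^4$, and \eqref{pair} follows.

Let $n=3$. The field $|(U_h)_\varphi|e_\varphi$ belongs to $H(\varpi^h)$ and has the same Rayleigh quotient as $U_h$. By simplicity, $(U_h)_\varphi$ has one sign. If $p_h=0$, then $U_h$ vanishes on $\theta_h$. Since $\Lambda_h<\lambda_1(B)$, it then vanishes in $B$, which contradicts analyticity. Now expand $T(w)$ at the origin. The constant term contributes zero to $[w,U_h]$, and the linear term contributes $p_h\ell w$. The remainder is at most $C|w|_*\int|y|^2|U_h|\,dy\le Ch|p_h||w|_*$. This proves \eqref{pair}.

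Finally, let $f\in L^2(B)$ vanish in a fixed neighbourhood of the origin, and let $w=G_{\Lambda_h}f$ in $B$. Since $a_{\Lambda_h}(w,U_h)=0$, formula \eqref{green} gives $(f,U_h)=[w,U_h]$. Also $|w|_*\le C\|f\|_{L^2}$. By \eqref{pair}, $U_h/p_h$ converges in $L^2$ away from the origin to the dipole field of $B$. Local estimates give the convergence of the derivatives. (For $n=3$ these are estimates for $-\Delta-\Lambda_h$, because $U_h$ is odd.)
\end{proof}

\subsection{Second step: construction of the ansatz.}
Let $d$ run through a bounded subset of $\R^N$. All estimates below are uniform in $d$. We define the scale factors by
\begin{equation}\label{tune}
t_i^{-\kappa}\Lambda_h=\Lambda_h+p_h^2d_i ,
\end{equation}
so that $t\to1$ as $h\to0$, and we write $\Omega=\Omega(h,t)$. Let $U_i$ be the normalized ground state of the copy of $t_i\varpi^h$ at $P_i$. It is a dilation of $U_h$, and its eigenvalue is the number \eqref{tune}. Since $t_i\to1$, formula \eqref{pair} gives
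\begin{equation}\label{pair2}
[w,U_i]_i=p_h\big(\ell_iw+o(1)|w|_*\big),
\end{equation}
where $[\cdot,\cdot]_i$ is the bracket at the $i$th aperture.

Let $\chi_i$ equal $1$ in the $i$th cell. In the hub, let it be a fixed radial function of $x-P_i$ which equals $1$ near $P_i$ and is supported in $\overline{B/2}$. Then $\chi_iU_i\in H(\Omega)$. In case (IV) this holds because $U_i$ is a limit of odd test fields. The commutator
\[
f_i=L_{\Lambda_h+p_h^2d_i}(\chi_iU_i)
\]
is supported in a half-annulus of the hub. By Lemma \ref{moment}, $f_i/p_h$ converges in $L^2$ to a limit independent of $d$.

We compensate $f_i$ by solving the problem in the hub with all apertures closed. This gives the ansatz
\begin{equation}\label{ansatz}
\cU_i=\chi_iU_i-w_i,\qquad w_i=G_{\Lambda_h}f_i\in H(D).
\end{equation}
By (S3), $w_i/p_h$ converges to a limit $w_i^0$, independent of $d$. The convergence holds in $H(D)$, and with all derivatives near each $P_j$. Formula \eqref{green} shows that for all $v\in H(\Omega)$
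\begin{equation}\label{resid}
a_{\Lambda_h}(\cU_i,v)=p_h^2d_i\,b(\chi_iU_i,v)+\sum_{j=1}^N[w_i,v]_j .
\end{equation}

\subsection{Third step: the leading correction matrix.}

\begin{proposition}\label{quasi}
There are numbers $\beta_i$, independent of $d$, such that as $h\to0$
\begin{gather}
\|\cU_i-u_i\|\to0,\qquad |a_{\Lambda_h}(\cU_i,v)|\le o(p_h)\|v\|,\label{q1}\\
a_{\Lambda_h}(\cU_i,\cU_j)=p_h^2\big((d_i+\beta_i)\delta_{ij}+M_{ij}+o(1)\big).\label{q2}
\end{gather}
\end{proposition}

\begin{proof}
The first statement follows from \eqref{ansatz}. By \eqref{small}, the right-hand side of \eqref{resid} is $O(p_h^2+h|p_h|)\|v\|$, which gives the second.

The traces of $\cU_j$ equal those of $U_j$ on the $j$th aperture and vanish on the others. Hence \eqref{resid} and \eqref{pair2} give
\[
a_{\Lambda_h}(\cU_i,\cU_j)=p_h^2\big(d_i\delta_{ij}+\ell_jw_i^0+o(1)\big).
\]
Put $\beta_i=\ell_iw_i^0$. It remains to identify $w_i^0$ near $P_j$ for $j\ne i$.

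Take a test function $f$ in $D$, and let $w=G_{\Lambda_h}f\in H(D)$. Formula \eqref{resid} gives $a_{\Lambda_h}(\cU_i,w)=O(p_h^2)$. Formula \eqref{green} gives $a_{\Lambda_h}(w,\cU_i)=(f,\cU_i)-[w,U_i]_i$. By \eqref{pair2} and \eqref{dipole}, $\cU_i/p_h\to g_i$ in the sense of distributions in $D$. Near $P_j$ we have $\cU_i=-w_i$. Thus $w_i^0=-g_i$ there, and $\ell_jw_i^0=M_{ij}$.
\end{proof}

\section{Main result: prescribing the lowest eigenvalues}\label{s4}

\subsection{Main theorem.}

\begin{theorem}\label{main}
Consider one of the problems {\rm(I)--(IV)}, or the plane Stokes problem. For every $m\ge1$ there is $\delta>0$ with the following property. Given any numbers
\[
0<\mu_1\le\mu_2\le\dots\le\mu_m\le(1+\delta)\mu_1,
\]
there is a bounded domain $\Omega\subset\R^n$, with real-analytic boundary and with closure diffeomorphic to a closed ball, such that
\[
\lambda_k(\Omega)=\mu_k\quad(k=1,\dots,m),\qquad\lambda_{m+1}(\Omega)>\mu_m .
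\]
\end{theorem}

Taking all $\mu_k$ equal gives a lowest eigenvalue of multiplicity exactly $m$. More generally, every finite sequence of multiplicities occurs at the bottom of the spectrum.

\subsection{Lemmas on near eigenvalues.}
Let $\Pi$ be the $b$-orthogonal projection onto the first $N$ eigenfunctions of $\Omega(h,t)$, with $t$ given by \eqref{tune}. Transport $u_1,\dots,u_N$ by $\Phi_t$, apply $\Pi$, and orthonormalize with respect to $b$. Let $e_1,\dots,e_N$ be the result, and put
\[
F_h(d)=p_h^{-2}\big(a_{\Lambda_h}(e_i,e_j)\big)_{i,j=1}^N .
\]
By \eqref{gap} and (S2), this symmetric matrix is well defined and continuous in $d$ for small $h$. Its eigenvalues are $p_h^{-2}(\lambda_k(\Omega(h,t))-\Lambda_h)$, $k=1,\dots,N$.

\begin{lemma}\label{near}
As $h\to0$, $F_h(d)\to\diag(d+\beta)+M$ uniformly on bounded sets.
\end{lemma}

\begin{proof}
Put $r_i=\cU_i-\Pi\cU_i$. By \eqref{gap} and \eqref{q1},
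\[
c'\|r_i\|^2\le a_{\Lambda_h}(r_i,r_i)=a_{\Lambda_h}(\cU_i,r_i)\le o(p_h)\|r_i\|
\]
with some $c'>0$. Hence $\|r_i\|=o(p_h)$, and \eqref{q2} remains true with $\Pi\cU_i$ in place of $\cU_i$. Both $e_i$ and $\Pi\cU_i$ tend to $u_i$. So these two bases of the range of $\Pi$ differ by a matrix $I+o(1)$, and the claim follows.
\end{proof}

\begin{lemma}\label{brouwer}
Let $\diag(d)+M$ be regular of order $m$ at $d^0$. Then there is $\sigma>0$ with the following property. Let $F$ be a continuous map from $\{|d-d^0|\le1\}$ to the symmetric $N\times N$ matrices with $\|F(d)-\diag(d)-M\|\le\sigma$, and let $0\le\nu_1\le\dots\le\nu_m\le\sigma$. Then for some $d$ the $m$ lowest eigenvalues of $F(d)$ are $\nu_1,\dots,\nu_m$, and all other eigenvalues exceed $\sigma$.
\end{lemma}

\begin{proof}
By regularity there is a continuous map $S\mapsto d(S)$, defined for symmetric $m\times m$ matrices with $\|S\|\le\sigma_0$, such that $d(0)=d^0$ and $\Theta(\diag d(S)+M)=S$. We take $\sigma_0$ small. If $\sigma\le\sigma_0/2$ is small enough, then $\|\Theta(F(d(S)))-S\|\le\sigma_0/2$, and all eigenvalues of $F(d(S))$ after the $m$th exceed $\sigma$. The map
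\[
S\mapsto S-\Theta(F(d(S)))+\diag(\nu_1,\dots,\nu_m)
\]
sends the ball $\|S\|\le\sigma_0$ into itself. By Brouwer's theorem it has a fixed point $S$, and $d=d(S)$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
By \eqref{reg}, Lemma \ref{brouwer} applies and gives $d^0$ and $\sigma$. From now on $d+\beta$ runs through the closed unit ball centred at $d^0$. Using Lemma \ref{near}, fix $h$ so small that
\[
\|F_h(d)-\diag(d+\beta)-M\|\le\sigma/3
\]
on this ball, and that $\Lambda_h+p_h^2\sigma<\Lambda+c/2$, with $c$ from \eqref{gap}.

The domain $\Omega^0=\Omega(h,1)$ has walls of zero thickness, so we smooth it. Shrink the hub and the cells slightly. Join them by short cylinders through the apertures, with radius slightly less than $h$, and round off the edges. This gives smooth domains $\Omega^j\subset\Omega^0$ which eventually contain each compact subset of $\Omega^0$. Each closure $\overline{\Omega^j}$ is a boundary connected sum of balls, so it is the image of the closed unit ball under a smooth embedding $\Psi_j$.

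Define matrices $F^j(d)$ for the domains $\Phi_t(\Omega^j)$ in the same way as $F_h(d)$. They are continuous in $d$. If $d_j\to d$, then $F^j(d_j)\to F_h(d)$ by (S1) and (S2). By compactness, $F^j\to F_h$ uniformly. Fix $j$ such that the difference is at most $\sigma/3$.

Next approximate the embeddings $\Phi_t\circ\Psi_j$ in $C^2$, uniformly in $d$, by maps which are polynomial in $x$ and continuous in $d$. Close approximations are still embeddings, and their images $\widetilde\Omega(d)$ have real-analytic boundaries. By (S2) we can arrange that the corresponding continuous matrices $\widetilde F(d)$ differ from $F^j(d)$ by at most $\sigma/3$. In both approximation steps we also keep $\lambda_{N+1}>\Lambda+c/2$.

Set $\delta=p_h^2\sigma/\Lambda_h$. Given the numbers $\mu_k$, put $\nu_k=p_h^{-2}\Lambda_h(\mu_k/\mu_1-1)\in[0,\sigma]$. Lemma \ref{brouwer} gives $d$ such that
\[
\lambda_k(\widetilde\Omega(d))=\Lambda_h\mu_k/\mu_1\ \ (k\le m),\qquad
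\lambda_{m+1}(\widetilde\Omega(d))>\Lambda_h+p_h^2\sigma\ge\Lambda_h\mu_m/\mu_1 .
\]
A dilation of $\widetilde\Omega(d)$ is the required domain. The plane Stokes problem follows from case (II). \qed

\section{Appendix: existence of the matrices and of the cells}\label{s5}

\subsection{Proof of Proposition \ref{matrix}.}\label{s51}
For $m=1$ take $N=1$ and $d=0$. To pass from order $k$ to order $k+1$, we place three small copies of a configuration near points $\zeta_1,\zeta_2,\zeta_3$. We first study the matrix which describes their interaction.

\smallskip
$1^\circ$. \emph{Three blocks.} Let $\zeta_2=0$, $\zeta_3=1$, and let $\zeta_1>1$ be large. For $\alpha\ne\alpha'$ define the $k\times k$ matrices
\[
(\Gamma_{\alpha\alpha'})_{jl}=\frac{\partial_\xi^j\partial_{\xi'}^l|\xi-\xi'|^{-s}}{j!\,l!}\Big|_{\xi=\zeta_\alpha,\ \xi'=\zeta_{\alpha'}},\qquad 0\le j,l<k .
\]
For symmetric $k\times k$ matrices $S=(S_1,S_2,S_3)$, let $\mathcal L(S)$ be the $3k\times3k$ matrix with diagonal blocks $S_\alpha$ and off-diagonal blocks $\Gamma_{\alpha\alpha'}$. We claim that $\mathcal L$ is regular of order $k+1$ at some point.

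For $\alpha=2,3$, identify $f\in\R^k$ with the functional $\psi\mapsto\sum_lf_l\psi^{(l)}(\zeta_\alpha)/l!$. The entries of $\Gamma_{1\alpha}f$ are its values on non-zero multiples of the functions $(\zeta_1-\xi)^{-s-j}$, $j<k$. These functions span the space $(1-\xi/\zeta_1)^{1-s-k}\mathcal P$, where $\mathcal P$ denotes the polynomials of degree less than $k$. Hence $\Gamma_{12}$ and $\Gamma_{13}$ are invertible. Moreover, $\Gamma_{12}f_2=\Gamma_{13}f_3$ holds exactly when the two functionals agree on this space.

Let $j$ be the largest even integer less than $k$, and let $f_2$ be the functional $\psi^{(j)}(0)/j!$. The functional $f_3^\infty$ at the point $1$ which agrees with $f_2$ on $\mathcal P$ is
\[
\frac{\psi^{(j)}(1)}{j!}\ \ \text{if }j=k-1,\qquad
\frac{\psi^{(j)}(1)-\psi^{(j+1)}(1)}{j!}\ \ \text{if }j=k-2 .
\]
The sign of $(\Gamma_{23})_{jl}$ is $(-1)^l$, so $f_2^\top\Gamma_{23}f_3^\infty>0$ in both cases. As $\zeta_1\to\infty$, the vector $f_3=\Gamma_{13}^{-1}\Gamma_{12}f_2$ tends to $f_3^\infty$. We fix $\zeta_1$ so large that $f_2^\top\Gamma_{23}f_3>0$.

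A block-diagonal congruence now reduces the claim to the case
\[
\Gamma_{12}=\Gamma_{13}=I,\qquad\Gamma_{23}=Z,\qquad f^\top Zf>0\ \text{ for some } f.
\]
Let $J$ be the orthogonal projection onto $f^\perp$, and put
\[
Q=\frac{(Zf)(Zf)^\top}{f^\top Zf}+\tau J .
\]
For $\tau>0$ the matrix $Q$ is positive definite, and $Qf=Zf$. For large $\tau$ the matrix $Z-Q$ has rank exactly $k-1$. Write $Z-Q=Y_2^\top Y_3$, where $Y_2,Y_3$ are $(k-1)\times k$ matrices of full rank. Choose
\[
S_1=Q^{-1},\qquad S_\alpha=Q+Y_\alpha^\top Y_\alpha\quad(\alpha=2,3).
\]
The quadratic form of $\mathcal L(S)$ is then
\[
|Q^{-1/2}v_1+Q^{1/2}(v_2+v_3)|^2+|Y_2v_2+Y_3v_3|^2 .
\]
It is non-negative, and its kernel $\mathcal V$ has dimension $k+1$.

Let $g$ span $\ker Y_2$; the vector $f$ spans $\ker Y_3$. The projections of $\mathcal V$ to the components $v_2$ and $v_3$ have one-dimensional kernels, spanned by
\[
v'=(-Qf,0,f)\qquad\text{and}\qquad v''=(-Qg,g,0),
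\]
respectively. Variations of $S_2$ therefore give all forms on $\mathcal V$ having $v'$ in their null space. Variations of $S_3$ give all forms having $v''$ in their null space. Together they give all forms whose value on the pair $(v',v'')$ is zero. A variation $\dot S_1$ has the value $(Qf)^\top\dot S_1Qg$ on this pair, and this can be made non-zero. The claim follows.

\smallskip
$2^\circ$. \emph{Normalization of the moments.} Suppose that $\diag(d)+K$ is regular of order $k$ at a point where it equals $\mathcal H$, and let $V=\ker\mathcal H$. The $j$th moment of $v\in\R^N$ is $\sum_iv_i\xi_i^j$. We may assume that the moments of orders $0,\dots,k-1$ are coordinates on $V$.

Indeed, take $\zeta>\max\xi_i$ and replace $\xi_i$ by $(\zeta-\xi_i)^{-1}$. This replaces $K$ by $RKR$, where $R=\diag((\zeta-\xi_i)^s)$. The new family is regular of order $k$ at $R\mathcal HR$, whose kernel is $R^{-1}V$. The new $j$th moment of $R^{-1}v$ is a non-zero multiple of $\phi_v^{(j)}(\zeta)$, where
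\[
\phi_v(\zeta)=\sum_iv_i(\zeta-\xi_i)^{-s}.
\]
Expansion at infinity shows that $v\mapsto\phi_v$ is injective. So the analytic functions corresponding to a basis of $V$ are linearly independent, and their Wronskian is non-zero at some $\zeta$. We choose this $\zeta$.

\smallskip
$3^\circ$. \emph{The induction step.} Let $W\subset\R^N$ consist of the vectors whose moments of orders less than $k$ vanish. Then $\R^N=V\oplus W$, and $\mathcal H$ is positive definite on $W$. For small $e\in\R^N$ put $\mathcal H(e)=\mathcal H+\diag(e)$.

For $j<k$ there is a unique vector $\psi_j(e)$ which is $\mathcal H(e)$-orthogonal to $W$ and whose moments of orders $l<k$ are $\delta_{jl}$. It depends smoothly on $e$, and the vectors $\psi_j(0)$ form a basis of $V$. The matrix
\[
X(e)=\big(\psi_j(e)^\top\mathcal H(e)\psi_l(e)\big)_{j,l<k}
\]
vanishes at $e=0$, and its differential there is $e\mapsto\diag(e)|_V$. This differential is surjective by regularity. Hence there is a smooth local right inverse $X\mapsto e(X)$ with $e(0)=0$.

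Consider the $3N$ points $\zeta_\alpha+\varepsilon\xi_i$ for small $\varepsilon>0$. Multiply their matrix \eqref{model} by $\varepsilon^s$. Its off-diagonal blocks are then
\[
\big(\varepsilon^s|\zeta_\alpha-\zeta_{\alpha'}+\varepsilon\xi_i-\varepsilon\xi_{i'}|^{-s}\big)_{i,i'} .
\]
We choose the free diagonal so that the diagonal blocks are $\mathcal H(e_\alpha)$, where
\[
e_\alpha=e\Big(\big(\varepsilon^{s+j+l}(S_\alpha)_{jl}\big)_{j,l<k}\Big),
\]
and $S$ is near the regular point found in $1^\circ$. In the block $\alpha$ we use the basis formed by the vectors $\varepsilon^{-s/2-j}\psi_j(e_\alpha)$, $j<k$, and a fixed basis of $W$. The diagonal block becomes exactly $S_\alpha\oplus\mathcal H(e_\alpha)|_W$.

The moments of $\psi_j$ of orders less than $j$ vanish, and its $j$th moment is $1$. Taylor's formula thus gives the following entries in an off-diagonal block:
\begin{itemize}
\item $(\Gamma_{\alpha\alpha'})_{jl}+O(\varepsilon)$ between the rescaled vectors $\psi_j$ and $\psi_l$;
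\item $O(\varepsilon^{s/2})$ whenever a vector of $W$ is involved.
\end{itemize}
The same bounds hold for the derivatives of the remainders with respect to $S$. Up to congruence, our family therefore converges in $C^1$ to
\[
\mathcal L(S)\oplus\mathcal H|_W\oplus\mathcal H|_W\oplus\mathcal H|_W .
\]
This limit is regular of order $k+1$ at some point by $1^\circ$. So is our family, for small $\varepsilon$. Before the change of basis, $S$ enters only through the diagonal entries. Hence the family \eqref{model} of the $3N$ points is regular of order $k+1$ at some point. \qed

\subsection{Proof of Proposition \ref{cell} for $n=2$.}\label{s52}
We first show how to make a boundary derivative of the ground state non-zero.

\begin{lemma}\label{generic}
Let $R\subset\{z<0\}$ be a smooth Jordan domain which coincides with $\{z<0\}$ near the origin. Assume that $\lambda_1(R)$ is simple, with eigenfunction $u$. An arbitrarily small smooth deformation, preserving these assumptions, achieves the following.
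\begin{itemize}
\item[(a)] The function $\mathsf m(y)=\partial_z^2u(y,0)$ does not vanish identically near $0$.
\item[(b)] If $R$ is symmetric and $u$ is odd, these properties are preserved and $\ell u\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Deform $R$ by $x\mapsto x+\tau X(x)e_z$, where $X$ is smooth and supported near the flat piece. The simple eigenpair depends smoothly on $\tau$, up to the boundary \cite{He}. With $\lambda=\lambda_1(R)$, its derivative at $\tau=0$ satisfies
\begin{equation}\label{shape}
a_\lambda(\dot u,v)=\dot\lambda\,b(u,v)\ \ (v\in H(R)),\qquad
\dot u=0,\quad\partial_z\dot u=-X\mathsf m\ \ \text{on the flat piece.}
\end{equation}
On the rest of $\partial R$ the Dirichlet data of $\dot u$ vanish. The integrals are taken over $R$.

(a) Suppose that $\mathsf m\equiv0$. Take $X\ge0$, even in $y$, with $X=1$ near the origin and $X\le1$. Then $\dot u\in H(R)$, so $\dot\lambda=0$ and $\dot u$ is a multiple of $u$. The new flat piece lies at $z=\tau$, and on it
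\[
\partial_z^2u_\tau(y,\tau)=\tau\,\partial_z^3u(y,0)+O(\tau^2).
\]
The function $\partial_z^3u(\cdot,0)$ does not vanish identically near $0$, since otherwise all Cauchy data of $u$ would vanish. Take a small $\tau>0$ and translate the domain down by $\tau$. By analyticity, the new function $\mathsf m$ has only isolated zeros on the flat piece.

(b) By (a) we may assume that the odd function $\mathsf m$ has a fixed sign on some interval $(0,y_0)$. Suppose that $\ell u=0$. Let $\phi\not\equiv0$ be smooth, odd and supported in $1<|y|<2$, with the same sign for $y>0$ as $\mathsf m$. For small $\varepsilon$ choose
\[
X(y,0)=-\varepsilon\phi(y/\varepsilon)/\mathsf m(y),
\]
and extend it evenly in $y$ so that it vanishes near the origin. Since $X(y,0)\le0$, the deformation with $\tau>0$ keeps the domain in $\{z<0\}$. It suffices to prove that $\ell\dot u\ne0$ for small $\varepsilon$.

Let $V=z\phi(y)\chi(z)$, with a cut-off function $\chi$ equal to $1$ near $0$, and let $V_\varepsilon=\varepsilon^2V(x/\varepsilon)$. The $H^2$ norm of $V_\varepsilon$ is $O(\varepsilon)$. Write
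\[
\dot u=V_\varepsilon+v+cu,\qquad v\in H(R),\quad b(v,u)=0 .
\]
Testing \eqref{shape} with $v$ and with $u$ gives $\|v\|=O(\varepsilon)$ and $\dot\lambda=O(\varepsilon)$. So the second derivatives of
\[
W_\varepsilon(x)=\varepsilon^{-2}(V_\varepsilon+v)(\varepsilon x)
\]
are bounded in $L^2$. Any limit point $W$ is biharmonic in $\{z<0\}$ and satisfies $\nabla^2W\in L^2$, with $W=0$ and $\partial_zW=\phi$ for $z=0$. This problem has the unique solution $W=zE\phi$, where $E\phi$ is the Poisson integral in the lower half-plane. By local estimates the convergence holds in $C^3$ near the origin. Since $\ell u=0$,
\[
\varepsilon\,\ell\dot u=\ell W_\varepsilon\to\ell W=-\frac4\pi\int\frac{\phi(y)}{y^3}\,dy\ne0 .\qedhere
\]
\end{proof}

We next construct a Jordan domain with an odd ground state. In both cases (I) and (II), the lowest eigenvalue of a disc is simple \cite{GGS}. By (S1) the same is true for a close smooth inner approximation having a flat piece of boundary. Using Lemma \ref{generic}(a) and a horizontal translation, we obtain $R\subset\{z<0\}$ with a simple lowest eigenvalue $\lambda$ and with $\mathsf m(0)\ne0$.

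Join $R$ to its mirror image in $\{z>0\}$ through $\theta_h$. Apply Lemma \ref{window} separately to the functions which are odd in $z$ and to those which are even in $z$. In each class the functional of that lemma is $\sqrt2\,[u,v]$.
\begin{itemize}
\item In the even class $\partial_zv=0$ on $\theta_h$, so $\delta_h\le Ch^2$ by \eqref{trace}.
\item In the odd class take $v=z\psi(x/h)$, with $\psi$ even in $z$ and $\int\psi(y,0)\,dy\ne0$. This gives $\delta_h\ge ch$.
\end{itemize}
The lowest eigenvalues of the two classes are thus at least $\lambda-Ch^4$ and at most $\lambda-ch^2$, respectively. For small $h$ the ground state is therefore simple and odd in $z$.

By (S1) this persists for a symmetric smooth inner approximation, constructed as in the proof of Theorem \ref{main}. Rotate this Jordan domain so that its axis of symmetry becomes the $z$-axis. Dilate it until its lowest eigenvalue is less than $\Lambda_0$, and translate it down into the interior of $\mathcal C$. Join its highest point on the axis to the origin by a thin symmetric corridor, smoothly rounded and with a flat upper end. By (S1), the ground state remains simple and odd if the corridor is thin enough. Lemma \ref{generic}(b) completes the construction. \qed

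\subsection{Proof of Proposition \ref{cell} for $n=3$.}\label{s53}
Consider the solid torus $(r-R)^2+z^2<1$ with $R$ large. Let $\lambda_*$ be the lowest Dirichlet eigenvalue of the Laplacian in the unit disc. On odd fields the problem is scalar, with the form $\int(|\nabla u_\varphi|^2+r^{-2}u_\varphi^2)$. Its lowest eigenvalue $\lambda_R$ is simple, and $\lambda_R\to\lambda_*$ as $R\to\infty$. We show that $\lambda_R$ is the simple lowest eigenvalue of the full problem (III). The same then holds for (IV), where the form is restricted to a subspace containing the odd fields.

Take a complex field whose cylindrical components are proportional to $e^{ik\varphi}$. Put $u'=(u_r,u_z)$ and $q=\partial_ru_r+u_r/r+\partial_zu_z$. Let $\nabla'$ be the gradient in $(r,z)$, applied to each component. The energy density is
\[
|\nabla'u|^2+\frac{|iku_r-u_\varphi|^2+|iku_\varphi+u_r|^2+k^2|u_z|^2}{r^2}+\gamma\Big|q+\frac{iku_\varphi}r\Big|^2 .
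\]
With $\gamma'=\min(\gamma,1/4)$ we use the inequalities
\[
4|k||u_r||u_\varphi|\le\frac{k^2}4|u_\varphi|^2+16|u_r|^2,\qquad
\gamma\Big|q+\frac{iku_\varphi}r\Big|^2\ge\frac{\gamma'}2|q|^2-\frac{k^2|u_\varphi|^2}{4r^2}.
\]
They give
\[
a(u,u)\ge\int\Big(|\nabla'u_\varphi|^2+\frac{1+k^2/2}{r^2}|u_\varphi|^2\Big)
+\int\Big(|\nabla'u'|^2+\frac{\gamma'}2|q|^2-\frac{16}{r^2}|u_r|^2\Big).
\]
The first integral is at least $\lambda_R\int|u_\varphi|^2$, with strict inequality if $k\neq0$ and $u_\varphi\ne0$.

As $R\to\infty$, the lowest eigenvalue of the second integral tends to that of $\int(|\nabla'u'|^2+\frac{\gamma'}2|\dv u'|^2)$ in the unit disc. This limit exceeds $\lambda_*$. Indeed, equality would force $u'$ to be a constant vector times the scalar ground state, and such a field is not solenoidal. Hence, for large $R$, the inequality $a(u,u)\le\lambda_Rb(u,u)$ with $u\ne0$ implies $u'=0$ and $k=0$. The ground state is therefore simple and odd.

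Dilate the torus until its lowest eigenvalue is less than $\Lambda_0$, and translate it down into the interior of $\mathcal C$. Close its hole by a thin horizontal disc. Join the centre of this disc to the origin by a thin cylinder with a flat upper end, and round off the edges. The result is a smooth body of revolution diffeomorphic to a ball. If the added volume is small enough, then by (S1) its ground state is simple and close to that of the torus, and hence odd. \qed

\end{document}
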